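\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\X{\mathcal X}
\newcommand\D{\mathcal D}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\mathcal Ext}
\newcommand\beq[1]{\begin{equation}\label{#1}}
\newcommand\eeq{\end{equation}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{quest}{Question}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{}{.5em}{\thmnote{#3}}
{\theoremstyle{citing}\newtheorem*{custom}{}}

\title{Obstructions to smoothing nodal Calabi-Yau $n$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a Calabi-Yau $n$-fold with ordinary double points. For odd $n$, Rollenske and Thomas showed that a first order smoothing of $X$ forces a homology relation on a resolution. For even $n$ they found no condition. They asked about a converse.

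We extend their relation to an identity on the whole Kuranishi space, and find a second obstruction which is present in both parities. We show that the converse fails in every dimension $n\ge4$. In particular there is a projective Calabi-Yau fourfold with two nodes which cannot be smoothed. For every $n\ge5$ we also construct smoothable examples with no first order smoothing.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{nodal Calabi-Yau $n$-fold} we mean a complex projective variety $X$ of dimension $n\ge3$ whose only singularities are ordinary double points (nodes) $p_i$, with $K_X\cong\O_X$ and $H^j(\O_X)=0$ for $0<j<n$. Blowing up the nodes gives a resolution $Y$ with exceptional quadrics $Q_i$. When $n=2m+1$ is odd, we write $A_i,B_i$ for the classes of the two families of $m$-planes on $Q_i$. We compare three properties.
\begin{itemize}
\item[(a)] $X$ has a first order smoothing: some class in $\Ext^1(\Omega_X,\O_X)$ has nonzero image in every $T^1_{p_i}:=\ext^1(\Omega_X,\O_X)_{p_i}\cong\C$.
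\item[(b)] $X$ has a smoothing.
\item[(c)] Either $n$ is even, or there is a relation $\sum\delta_i(A_i-B_i)=0$ in $H_{n-1}(Y,\C)$ with every $\delta_i\neq0$.
\end{itemize}

\subsection*{Earlier work}
Deformations of $X$ are unobstructed \cite{Ka,Ti}, so (a) implies (b). For $n=3$, Friedman's work \cite{Fr} makes all three properties equivalent, and they can fail \cite{Na}. The main theorem of Rollenske and Thomas \cite{RT} is that (a) implies (c) for all odd $n$. More precisely, if $e_i$ are the suitably normalised local components of a first order deformation, then
\beq{RT}
\sum e_i^m(A_i-B_i)=0.
\eeq
They ask whether these relations span all the others, which would give (c)$\,\Rightarrow\,$(a), and they discuss the weaker converse (c)$\,\Rightarrow\,$(b). They note that a converse would suggest that all even dimensional nodal Calabi-Yaus are smoothable.

Friedman and Laza \cite{FL2} extended \eqref{RT}, still at first order, to weighted homogeneous $k$-liminal singularities. The higher dimensional smoothing theorems of Friedman-Laza \cite{FL1} and Tenie \cite{Te} do not cover nodes of dimension $n\ge4$, and the even dimensional case is singled out as a problem in \cite{FL1}.

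\subsection*{Results}
Say that a node \emph{persists} if it survives in every one parameter deformation of $X$.

\begin{thm}\label{main}
In every dimension {\rm(b)} implies {\rm(c)}. Moreover:
\begin{enumerate}
\item For every $n\ge4$ there is a singular nodal Calabi-Yau $n$-fold which satisfies {\rm(c)} and all of whose nodes persist.
\item For every $n\ge5$ there is a nodal Calabi-Yau $n$-fold which satisfies {\rm(b)} but not {\rm(a)}.
\item For every odd $d\ge3$ there is a smoothable Calabi-Yau $(8d-5)$-fold with one node, all of whose deformations over $\C[t]/(t^d)$ are locally trivial.
\end{enumerate}
\end{thm}

So the homology relation is sufficient for smoothing in dimension three and in no higher dimension. By (2) and (3), first order deformations do not detect smoothability, and nor do those of any fixed order. The relation itself does hold to all orders.

\begin{custom}[Theorem \ref{exact}.]
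Let $n=2m+1$. In any deformation of $X$ over a smooth germ, the local equations $\sum x_j^2=\epsilon_i(t)$ at the nodes can be chosen so that
$$
\sum\epsilon_i(t)^m(A_i-B_i)=0\ \in H_{n-1}(Y,\C)\qquad\text{for all }t.
$$
\end{custom}

The idea for this, to use the periods of the vanishing cycles, comes from the introduction to \cite{RT}. It is proposed there to show that the periods are nonzero by finding special Lagrangian vanishing cycles, a problem since treated by Hein and Sun \cite[Appendix A]{HS}. A direct computation suffices, and gives the exact identity.

\subsection*{A second obstruction}
For $n\ge6$ our examples are anticanonical divisors with base points in Fano manifolds. Dimensions four and five are the heart of Theorem \ref{main}(1), and rest on a different mechanism.

Suppose that an immersed divisor $D\to X$ is singular along a curve $C$ which runs through some of the nodes. The local smoothings of $D$ form a line bundle $L$ on $C$, whose fibre at a point over $p_i$ is $T^1_{p_i}$. Theorem \ref{obs} shows that, if $H^{n-2}(\O_D)=0$, the $e_i$ must be the values of a global section of $L$. This is a \emph{linear} condition, it makes sense for even $n$, and it can be iterated to all orders.

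When the image of $C$ is a cycle of rational curves on each of which $L$ is trivial, we can transport a smoothing parameter around the cycle. If the holonomy is nontrivial then the nodes persist. In Section \ref{low} we realise a holonomy of order three on a fourfold, and a holonomy of $-1$ on a fivefold. The sign is invisible to \eqref{RT}, which involves only the squares $e_i^2$.

\section{Set up}\label{setup}
Near $p_i$, a deformation $\X$ of $X$ is a hypersurface $F(x,t)=0$ with $x\in\C^{n+1}$. By the Morse lemma with parameters we may choose $x$ so that
\beq{morse}
F=\sum x_j^2-\epsilon_i(t).
\eeq
We call $\epsilon_i$ the \emph{smoothing parameter}. It is minus the critical value of $F$, and is well defined up to a unit. The node persists if $\epsilon_i=0$ in all deformations over all the rings $\Lambda_r:=\C[t]/(t^{r+1})$. Differentials will always be taken along the fibres.

\begin{lem}\label{crit}
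Let $x(t)$ be a section of the ambient space through the node, with $dF(x(t),t)\equiv0$ mod $t^a$. Then $\epsilon_i\equiv-F(x(t),t)$ mod $t^{2a}$.
\end{lem}

\begin{proof}
In the coordinates \eqref{morse} the hypothesis says that $x(t)\equiv0$ mod $t^a$.
\end{proof}

The line $T^1_{p_i}$ is the fibre at $p_i$ of the normal bundle of $X\subset\C^{n+1}$, so the choice of $F$ trivialises it. Suppose that $t^j$ divides $\epsilon_i$, with $j\ge1$. By Lemma \ref{crit}, multiplying $F$ by a unit multiplies the coefficient of $t^j$ in $\epsilon_i$ by the value of that unit at $p_i$. This coefficient is therefore a well defined element of $T^1_{p_i}$. For $j=1$ it is $e_i$.

\section{From periods to homology}\label{periods}
In this section $n=2m+1$. The link $\Sigma_i$ of $p_i$ is a circle bundle over $Q_i$. Integration down its fibres identifies $H^n(\Sigma_i,\C)$ with the primitive cohomology $\C.(A_i-B_i)$ of $Q_i$. Let $\lambda_i\in H^n(\Sigma_i,\C)$ correspond to $A_i-B_i$.

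\begin{lem}\label{link}
If $\rho\in H^n(X\setminus\{p_i\},\C)$ restricts to $\delta_i\lambda_i$ on each $\Sigma_i$, then $\sum\delta_i(A_i-B_i)=0$ in $H_{n-1}(Y,\C)$.
\end{lem}

\begin{proof}
With $Q=\coprod Q_i$, the composition $H^n(Y\setminus Q)\to H^{n-1}(Q)\to H^{n+1}(Y)$ in the Gysin sequence is zero.
\end{proof}

Let $\Omega_\epsilon$ be the Poincar\'e residue of $dx_1\ldots dx_{n+1}/(\sum x_j^2-\epsilon)$. For small $\epsilon$, the intersection of $\{\sum x_j^2=\epsilon\}$ with a fixed small sphere is identified with $\Sigma_i$.

\begin{lem}\label{period}
Let $h(x,t)$ be holomorphic with $h(0,0)\ne0$. Then $[h\Omega_\epsilon]=\epsilon^mu(\epsilon,t)\lambda_i$ in $H^n(\Sigma_i,\C)$, where $u$ is holomorphic and $u(0,0)\neq0$.
\end{lem}

\begin{proof}
By continuity we may assume $\epsilon\ne0$. The Milnor fibre is the disc bundle of $T^*S^n$, whose Euler class vanishes as $n$ is odd. So its $H^n$ maps isomorphically to $H^n(\Sigma_i)$, and it is enough to integrate over the vanishing cycle $x=\sqrt\epsilon\,y$, $y\in S^n$. As an oriented cycle this does not depend on the square root. Up to a nonzero constant the integral is
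$$
\epsilon^m\int_{S^n}h(\sqrt\epsilon\,y,t)\,d\mathrm{vol}(y).
$$
Terms of odd degree in $y$ integrate to zero. Hence the last integral is holomorphic in $(\epsilon,t)$, and it is nonzero at the origin.
\end{proof}

\begin{thm}\label{exact}
In any deformation of $X$ over a smooth germ, the smoothing parameters can be chosen so that $\sum\epsilon_i(t)^m(A_i-B_i)=0$ in $H_{n-1}(Y,\C)$ for all $t$. In particular {\rm(b)} implies {\rm(c)}.
\end{thm}

\begin{proof}
Since $H^1(K_X)=0$, a trivialisation of $K_X$ extends to trivialisations $\Omega(t)$ of the $K_{X_t}$. After removing small balls about the nodes the family is differentiably trivial, so we get classes
\beq{rho}
\rho(t):=[\Omega(t)]\in H^n(X\setminus\{p_i\},\C).
\eeq
By Lemma \ref{period}, $\rho(t)$ restricts to $\epsilon_i(t)^mu_i(t)\lambda_i$ on $\Sigma_i$, for a unit $u_i$. Rescaling the coordinates at $p_i$ by $u_i^{1/2m}$ replaces $\epsilon_i$ by $u_i^{1/m}\epsilon_i$, and so absorbs $u_i$. Now apply Lemma \ref{link}. If $X_t$ is smooth then every $\epsilon_i(t)$ is nonzero.
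\end{proof}

The terms of degree $m$ in $t$ recover \eqref{RT}.

\section{From divisors to obstructions}\label{divisors}
Now let $n\ge3$ be arbitrary. Fix a map $\nu\colon D\to X$ from a projective scheme, possibly disconnected, which analytically locally on $D$ is an embedding onto a Cartier divisor. Let $C\subset D$ be a smooth compact curve, also possibly disconnected, along which $D$ is locally the product of $C$ with an $(n-2)$-dimensional node. Near $C$ the sheaf $\ext^1(\Omega_D,\O_D)$ is a line bundle $L$ on $C$. For a local embedding $D\subset\C^n$ it is the restriction to $C$ of the normal bundle.

Suppose that $c\in C$ maps to $p_i$. Write $X=\{F=0\}\subset\C^{n+1}$ and $D=\{F=v=0\}$. As $D$ has embedding dimension $n$, we can take $v$ to be a coordinate. Then $F$ trivialises both $L_c$ and $T^1_{p_i}$, which gives an isomorphism
\beq{iso}
L_c\cong T^1_{p_i}.
\eeq
It is canonical, being induced by $\nu^*\Omega_X\to\Omega_D$. Call $\sigma\in H^0(C,L)$ \emph{matching} if $\sigma(c)=\sigma(c')$ under \eqref{iso} whenever $c$ and $c'$ map to the same node.

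\begin{thm}\label{obs}
Suppose that $H^{n-2}(\O_D)=0$.
\begin{enumerate}
\item For any first order deformation of $X$, with local components $e_i\in T^1_{p_i}$, there is a $\sigma\in H^0(C,L)$ such that $\sigma(c)=e_i$ whenever $\nu(c)=p_i$.
\item If $L$ has no nonzero matching section then all the nodes on $\nu(C)$ persist.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a deformation $\X$ over $\Lambda_r$. We first deform $\nu$. The divisor $D$ is defined by an invertible ideal in $\nu^{-1}\O_X$. Local generators always lift, and the lifts of the ideal from one order to the next form a torsor under the normal bundle of $\nu$. By adjunction this bundle is $K_D$, and $H^1(K_D)\cong H^{n-2}(\O_D)^*=0$. So $\nu$ extends to a locally embedded relative Cartier divisor $\D\to\X$.

By the Morse lemma with parameters, $\D$ has local equations along $C$ of the form
\beq{eta}
f=x_1^2+\ldots+x_{n-1}^2-\eta(u,t),\qquad\eta(u,0)=0,
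\eeq
with $u$ a coordinate on $C$. Suppose that $1\le j\le r$ and that $\eta\equiv0$ mod $t^j$ in every chart, as is the case for $j=1$. This condition is intrinsic: it says that the relative singular scheme $\{x=\eta=\partial_u\eta=0\}$ is flat modulo $t^j$.

The coefficients of $t^j$ in the functions $\eta$ then glue to a section $\sigma$ of $L$. Indeed, extend the singular scheme modulo $t^j$ to a flat family of curves in $\C^n$ modulo $t^{j+1}$, and restrict $-f$ to it. The result is $t^j$ times a function on $C$. It is independent of the extension because $df$ vanishes along $C$, and it scales with $f$. Any two local embeddings of $\D$ in $\C^n$ differ by a change of coordinates, so $\sigma$ is well defined.

Now let $\nu(c)=p_i$. Use a local equation $v$ of $\D\subset\X$ as one ambient coordinate, and extend the coordinates $x,u$ of \eqref{eta}, centred at $c$. Then $\X$ has an equation
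$$
F=\sum x_a^2-\eta(u,t)+vH(x,u,v,t).
$$
Since $p_i$ is a node, $H=0$ and $\partial_uH\ne0$ at the origin. So there is a section $x=v=0$, $u=u(t)$ through $p_i$ on which $H$ vanishes. On it $dF=-\partial_u\eta\,du\equiv0$ mod $t^j$, and Lemma \ref{crit} gives
\beq{compare}
\epsilon_i\equiv\eta(u(t),t)\equiv t^j\sigma(c)\quad\text{mod }t^{j+1}.
\eeq
For $j=1$ this proves (1). In general it shows that $\sigma$ is matching. Under the hypothesis of (2) we get $\sigma=0$, so that $\eta$ and $\epsilon_i$ vanish modulo $t^{j+1}$. Induction on $j$ finishes the proof.
\end{proof}

\section{Dimensions four and five}\label{low}
We prove Theorem \ref{main}(1) for $n=4$ and $n=5$ together. Set
$$
(n,k,r)=(4,3,2)\quad\text{or}\quad(5,2,3),
$$
and let $\zeta$ be a primitive $k$th root of unity. We take a fibre product over $\PP^1$ and divide by an automorphism $g$ of order $k$ which rotates the base. For threefolds such fibre products are due to Schoen \cite{Sc2}, and quotients of this kind were studied by Bouchard and Donagi \cite{BD}.

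\subsection*{The first factor}
Let $S_0$ be the toric del Pezzo surface of degree 6 if $k=3$, and $\PP^1\times\PP^1$ if $k=2$. Its boundary is a cycle of $2k$ curves. Let $g$ be the automorphism given by the order $k$ rotation of the fan. It moves the cycle on by two steps, so acts freely on it. It has finitely many fixed points in the torus, and preserves the invariant 2-form $\omega_S$ of the torus.

Let $\ell$ be a general Laurent polynomial supported on the anticanonical polygon with $g^*\ell=\zeta\ell$. Its restriction to each edge is general, so the curve $\ell=0$ meets the boundary transversally and misses the corners. Blowing up the intersection points gives a rational surface $S$ with a morphism
$$
\tau=1/\ell\colon S\to\PP^1,\qquad g^*\tau=\zeta^{-1}\tau.
$$
The fibre $\tau^{-1}(0)$ is a reduced cycle of rational curves $C_1,\ldots,C_{2k}$, with corners $c_i=C_i\cap C_{i+1}$ and $g(c_i)=c_{i+2}$. The divisor of $\omega_S$ is $-\tau^{-1}(0)$. The fixed points of $g$ lie over $\infty$, and have eigenvalues $\zeta,\zeta^{-1}$.

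\subsection*{The second factor}
Take variables $x_1,\ldots,x_r$ of bidegree $(1,0)$, variables $y_1,\ldots,y_r$ of bidegree $(0,1)$, and $z$ of bidegree $(1,1)$. When $k=3$ add $w$ of bidegree $(2,2)$; when $k=2$ ignore $w$ throughout. Let
$$
P=\{y\ne0,\ (x,z,w)\ne0\}/(\C^*)^2.
$$
This is a $\PP(1,1,1,2)$-bundle over $\PP^1$ or a $\PP^3$-bundle over $\PP^2$, with $-K_P=\O(k+2,k+2)$. Define $R_0\subset P$ by
\beq{R}
z^k(x_1y_1+\ldots+x_ry_r)=f(x,y,w),
\eeq
where $f$ is general of bidegree $(k+1,k+1)$. Let $b\in R_0$ be the point $x=w=0$, $y=[1:0:\ldots:0]$, and put $\phi=x_1y_1/z$.

\begin{lem}
$R_0$ is a smooth $(n-1)$-fold with $H^j(\O_{R_0})=0$ for $j>0$. The divisors $x_1=0$, $y_1=0$ and $z=0$ on it are smooth and cross normally, except at $b$. At $b$ the function $\phi$ has a nondegenerate critical point.
\end{lem}

\begin{proof}
When $k=3$ the term $w^2$ in $f$ keeps $R_0$ away from the singular locus of $P$. Off $\{x=w=0\}$ the smoothness and transversality follow from Bertini's theorem. Along $\{x=w=0\}$ we may set $z=1$, and the differential of \eqref{R} is $\sum y_idx_i$. This is nonzero, and is independent of $dx_1,dy_1$ except at $b$. Near $b$ we also set $y_1=1$ and solve \eqref{R} for $x_1$, getting
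$$
\phi=x_1=-\sum_{i\ge2}x_iy_i+\kappa w^2+(\text{order}\ge3),\qquad\kappa\ne0.
$$
Finally $\O(-k-1)$ has no cohomology on the fibres of $P\to\PP^{r-1}$, so $H^j(\O_{R_0})=H^j(\O_P)$ for all $j$.
\end{proof}

Let $g$ act on $R_0$ by $z\mapsto\zeta z$. It fixes $b$ and every point of the anticanonical divisor $z=0$, and $g^*\phi=\zeta^{-1}\phi$.

Blow up $\{x_1=z=0\}$, and then the intersection of the strict transforms of $y_1=0$ and $z=0$. Call the result $R$. In the chart $x_1=zx'$ of the first blow up, $\phi=x'y_1$. In the other chart $z=x_1z'$ we have $\phi=y_1/z'$, which the second blow up turns into a submersion. So we get an equivariant morphism $\phi\colon R\to\PP^1$ with the following properties.
\begin{itemize}
\item The fibre $R_\infty$ over $\infty$ is smooth and fixed pointwise by $g$.
\item There is a rational $(n-1)$-form $\omega_R$ with divisor $-R_\infty$. It is $g$-invariant, since its residue is.
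\item The fibre over $0$ is the union of the strict transforms $\Phi,\Phi'$ of $x_1=0$ and $y_1=0$. They cross transversally along $\Gamma=\Phi\cap\Phi'$, and are smooth except for the node $b\in\Phi\setminus\Gamma$.
\end{itemize}
The fibres are anticanonical and $H^1(K_R)=0$, so they are connected. Thus $\Gamma$ meets every component of $\Phi$. As $K_\Phi\cong\O_\Phi(-\Gamma)$, this gives
\beq{pg}
H^{n-2}(\O_\Phi)\cong H^0(K_\Phi)^*=0.
\eeq

\subsection*{The Calabi-Yau}
Rescale $\ell$ so that $\tau$ and $\phi$ have no common critical value other than $0$, and let
$$
W=\{\phi=\tau\}\subset S\times R.
$$
This is an anticanonical divisor, so it is connected and $H^j(\O_W)=0$ for $0<j<n$. The residue of $\frac{\tau}{\tau-\phi}\,\omega_S\wedge\omega_R$ is a $g$-invariant trivialisation of $K_W$.

Write $\tau=uv$ near $c_i$. The singularities of $W$ are the $2k$ nodes $(c_i,b)$, with equation $uv=\phi$, and the loci $\{c_i\}\times\Gamma$, with equation $uv=x'y_1$. Let $X'\to W$ be the blow up of the $g$-invariant Weil divisor
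$$
\bigcup_{i\text{ even}}C_i\times\Phi.
$$
Each corner lies on exactly one even curve, say $v=0$. At $(c_i,b)$ our divisor is cut out by $v$, so nothing changes there. Along $\{c_i\}\times\Gamma$ its ideal is $(v,x')$, and we get a small resolution. Thus $X'$ is a nodal Calabi-Yau $n$-fold with $2k$ nodes.

The action of $g$ on $X'$ is free except over $\infty$. Near its fixed locus $X'$ is locally and equivariantly $S\times R_\infty$. So the only new singularities of $X'/g$ are transversal $A_{k-1}$ singularities along a smooth subvariety. Blowing this up resolves them crepantly, as $k\le3$. The result is a projective nodal Calabi-Yau $n$-fold $X$ with two nodes.

\begin{prop}
Both nodes of $X$ persist.
\end{prop}

\begin{proof}
Let $D_i\subset X'$ be the strict transform of $C_i\times\Phi$. It is a Cartier divisor, cut out by $u$ or $v$ at each of the two nodes it contains. For odd $i$ it is isomorphic to $C_i\times\Phi$, and for even $i$ it is the blow up along $\{c_{i-1},c_i\}\times\Gamma$. In either case $H^{n-2}(\O_{D_i})=0$ by \eqref{pg}.

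Near the fibre over $0$ the map from $X'$ to $X$ is \'etale. So Theorem \ref{obs} applies to
$$
D=\coprod D_i\to X,\qquad C=\coprod C_i\times\{b\}.
$$
Near $C_i\times\{b\}$, the divisor $D_i$ is cut out of $C_i\times R$ by the function $\phi-\tau$, which therefore trivialises $L$. A section of $L$ is thus a collection of constants $\sigma_1,\ldots,\sigma_{2k}$.

Suppose that it is matching. The same function $\phi-\tau$ is an equation for $X'$ at $(c_i,b)$, so $\sigma_i=\sigma_{i+1}$. On the other hand $g$ identifies $(c_i,b)$ with $(c_{i+2},b)$ and multiplies $\phi-\tau$ by $\zeta^{-1}$, so $\sigma_{i+2}=\zeta^{-1}\sigma_i$. Hence all the $\sigma_i$ vanish.
\end{proof}

This settles $n=4$. For $n=5$ we still need a homology relation.

\begin{prop}
When $n=5$, $X$ satisfies {\rm(c)}.
\end{prop}

\begin{proof}
Add $sz^3$ to the left hand side of \eqref{R}. For small $s$ the transversality away from $b$ is unaffected, so all the blow ups can be made in the family. This gives a deformation $X'_s$ of $X'$. The critical value of $\phi$ near $b$ becomes $-s+O(s^2)$, so each of the four smoothing parameters vanishes to order exactly one.

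The involution $g$ extends to the family, covering $s\mapsto-s$. By averaging we may take the volume forms $\Omega(s)$ to be invariant. The classes \eqref{rho} then satisfy $g^*\rho(-s)=\rho(s)$. By Lemma \ref{period}, $\rho(s)$ restricts to $s^2u_i(s)\lambda_i$ on each link, with $u_i(0)\neq0$. So for small $s\ne0$ the class $\rho(s)+\rho(-s)$ is $g$-invariant and nonzero on every link. It descends to the quotient by $g$, and pulls back to $X\setminus\{p_1,p_2\}$. Now use Lemma \ref{link}.
\end{proof}

\section{Nodal anticanonical divisors}\label{fano}
In this section we prove Theorem \ref{main} in dimensions $n\ge6$. A nodal anticanonical divisor $X$ in a Fano manifold $M$ of dimension $n+1$ is a nodal Calabi-Yau. We control its deformations as follows.

\begin{lem}\label{monomials}
Suppose that $H^{1,n-1}(M)=0$, and that $H^0(-K_M)$ is spanned by some monomials in sections $s_a$ of line bundles $L_a$ with $H^1(L_a)=0$. Then any deformation $\X$ of $X$ over $\Lambda_r$ is a divisor in a deformation $\mathcal M$ of $M$. The $s_a$ extend to $\mathcal M$, and the equation of $\X$ is a $\Lambda_r$-linear combination of the same monomials.
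\end{lem}

\begin{proof}
We extend the embedding $X\subset M$ one order at a time. As $M$ is smooth, extensions exist locally and are locally isomorphic, with automorphism sheaf $T_M(-X)\cong\Omega^n_M$. The obstruction to gluing them lies in $H^2(\Omega_M^n)\cong H^{1,n-1}(M)^*=0$. Line bundles extend uniquely because $H^1(\O_M)=H^2(\O_M)=0$, and the $s_a$ extend because $H^1(L_a)=0$. Since $H^1(-K_M)=0$, base change and Nakayama's lemma show that the extended monomials generate $H^0(\O_{\mathcal M}(\X))$.
\end{proof}

Our manifolds are built from smooth weighted complete intersections of dimension at least 3 which miss the singularities of their weighted projective spaces. For these the adjunction formula and the Lefschetz hyperplane theorem hold, $H^1(\O(i))=0$ for all $i$, and all sections of $\O(i)$ are polynomials \cite{Do}. The $s_a$ will be the homogeneous coordinates.

\subsection*{Persistent nodes in even dimensions}
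Let $n\ge6$ be even. Give $\PP(1^{n+1},4,6,n-3)$ coordinates $x_0,\ldots,x_n,u,v,z$, and define $M$ by
$$
v^2-u^3=f_{12}(x),\qquad z^2-vu^{(n-6)/2}=f_{2n-6}(x),
$$
with $f_{12},f_{2n-6}$ general forms of the indicated degrees. As $n-3$ is odd, the solutions with $x=0$ are $(u,v,z)=(t^4,t^6,t^{n-3})$. They form one reduced point with trivial stabiliser, at which the $x_i$ are local coordinates on $M$. Elsewhere Bertini's theorem applies. So $M$ is smooth with $-K_M=\O(2)$, and $X=\{\sum x_i^2=0\}$ is smooth except for one node.

Every polynomial of degree 2 is a quadratic form in the $x_i$. By Lemma \ref{monomials} so is the equation of any deformation of $X$, and the node persists.

\subsection*{Some projective bundles}
For $N\ge3$ and odd $e\ge3$, let
$$
V=\{v^2-u^e=f_{2e}(x_1,\ldots,x_N)\}\subset\PP(1^N,2,e)
$$
with $f_{2e}$ general. As above $V$ is a smooth $N$-fold, now with $-K_V=\O(N+2-e)$. The $x_i$ have a single common zero $o$, where they are local coordinates. For $i\ge0$ the bundle $\O(i)$ is globally generated unless $i$ is odd and less than $e$, in which case every monomial of degree $i$ lies in the ideal $(x)$.

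Choose positive integers $b_1,\ldots,b_{d-1}$ with sum $N+1-e$. Let $P\to V$ be the $\PP^{d-1}$-bundle with fibre coordinates $w_0,w_1,\ldots,w_{d-1}$ of weights $0,-b_1,\ldots,-b_{d-1}$. We identify $V$ with the section $w_1=\ldots=w_{d-1}=0$, near which we set $w_0=1$. The divisor $w_0=0$ is nef and relatively ample, and $-K_P$ is $d$ times it plus the pullback of $\O(1)$. So $P$ is Fano, and
\beq{sections}
H^0(-K_P)=\bigoplus_{|\alpha|=d}w^\alpha\,H^0\big(V,\O(1+\textstyle\sum_{a\ge1}\alpha_ab_a)\big).
\eeq
We use two cases.
\begin{itemize}
\item[(I)] $d=2$, $e=3$ and $b_1=N-2$. The base scheme of $|-K_P|$ is the reduced point $o$, with ideal $(x,w_1)$.
\item[(II)] $d\ge3$ is odd, $e=2d+1$, $(b_a)=(2,1,\ldots,1)$ and $N=3d$. The base scheme is supported at $o$, with ideal $(x,w_2,\ldots,w_{d-1},w_1^d)$.
\end{itemize}
These descriptions are read off from \eqref{sections}. In both cases the coefficient of $w_a^d$, $a\ge1$, ranges over a system without base points, while that of $w_0^d$ is a linear form in $x$. In case (I) the coefficient of $w_0w_1$ has degree $N-1\geq2$. In case (II) that of $w_0^{d-1}w_a$, $a\ge2$, has degree 2, and that of $w_0^{d-c}w_1^c$ has odd degree less than $e$ for $c<d$.

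We take $M=P\times\PP^j$, always with $n-2>N$. Since $H^{p,q}(M)=0$ for $|p-q|>N$, Lemma \ref{monomials} applies.

The base locus of $|-K_M|$ is $Z=\{o\}\times\PP^j$. Let $\xi_1,\ldots,\xi_l$ denote the linear generators of the ideal above, so $l=\dim P$ in case (I) and $l=\dim P-1$ in case (II). Along $Z$, the differential of an anticanonical section $F$ is
\beq{diff}
dF=\sum f_a\,d\xi_a,
\eeq
where $f_1,\ldots,f_l$ can be any forms of degree $j+1$ on $\PP^j$.

\subsection*{Persistent nodes in odd dimensions}
Take case (I) with $j=l=N+1$. Then $m=N$, and $n=2N+1$ is any odd number $\ge7$. Let $X=\{F=0\}$ be general. By Bertini's theorem and \eqref{diff}, its singular points are the common zeros of the $f_a$ on $Z$. These exist and are transversal.

Near such a point $F=\sum\xi_aF_a$, where the $\xi_a,F_a$ together are local coordinates. So it is a node. By Lemma \ref{monomials} the equation of any deformation has the same shape, so the nodes persist.

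To check (c), pick $\sigma\in H^0(-mK_M)$ which vanishes at none of the nodes. This is possible because $\O(m)$ is globally generated on $V$. The $(n+1)$-form $\sigma/F^{m+1}$ on $M\setminus X$ has a topological residue in $H^n(X\setminus\{p_i\},\C)$, as in \cite{Sc1}. Near a node the form is
$$
\frac{h\,dx}{(\sum x_j^2)^{m+1}}=\frac1{m!}\,\frac{\partial^m}{\partial\epsilon^m}\Big|_{\epsilon=0}\ \frac{h\,dx}{\sum x_j^2-\epsilon}\,,\qquad h(0)\ne0,
$$
in Morse coordinates. Integrating over a tube around a cycle in the link, Lemma \ref{period} shows that the residue is nonzero on every link. Lemma \ref{link} gives (c). This completes the proof of Theorem \ref{main}(1).

\subsection*{Smoothings of higher order}
Now take one of
\begin{itemize}
\item case (I) with $j=N\ge3$, so that $n=2N$;
\item case (I) with $j=N-1\ge3$, so that $n=2N-1$;
\item case (II) with $j=l-1=4d-3$, so that $n=8d-5$.
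\end{itemize}
The first two cover all $n\ge6$. Since $l>j$, general forms $f_a$ have no common zero, and the general anticanonical divisor is smooth. Fix $z\in\PP^j$, and let $X=\{F=0\}$ be general among the anticanonical divisors which are singular at $p=(o,z)$. It is smoothable.

\begin{prop}
$X$ is nodal. In any deformation over $\Lambda_r$, the smoothing parameter at $p$ is divisible by $t^d$.
\end{prop}

\begin{proof}
In affine coordinates $y_1,\ldots,y_j$ centred at $z$, write
$$
F=G_0+\sum y_aG_a+O(y^2).
$$
Here $G_1,\ldots,G_j\in H^0(-K_P)$ are general, and $G_0$ is general among the sections singular at $o$. The base locus of this system is $Z\cup(V\times\{z\})$. The forms in \eqref{diff} are general subject to vanishing at $z$. They have no other common zero, so $X$ is smooth along $Z\setminus\{p\}$. At a singular point on $V\times\{z\}$ the $j$ general linear forms $G_a|_V$ in $x$ must vanish.

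In case (I) we have $G_0=w_1h+w_1^2h'$, where $h$ has degree $N-1$ and $h(o)=0$. Suppose first that $j=N-1$. Then the singular points are the common zeros of $h,G_1,\ldots,G_j$ on $V$, and they are nodes if these zeros are transversal. Away from $o$ this is Bertini's theorem. At $o$ it holds because $\O(N-2)$ is globally generated, which makes $dh(o)$ arbitrary.

In the other two situations $j\ge N$, so $p$ is the only singular point. It is a node if the Hessian of $G_0$ is nondegenerate on $\bigcap_{a\ge1}\ker dG_a(o)$. In case (I) this space is a general line, on which the term $w_1^2$ is nondegenerate. In case (II) it is spanned by $\partial/\partial w_1$ and a general vector, and the term $ux_1w_1$ is nondegenerate on it. Both terms are allowed in $G_0$ by \eqref{sections}, so a general $G_0$ works.

Now let $F$ be the equation of a deformation, given by Lemma \ref{monomials}. In case (I), $F=0$ and $dF\equiv0$ mod $t$ on the section $\xi=y=0$. By Lemma \ref{crit}, $t^2$ divides the smoothing parameter.

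In case (II), $F=\sum\xi_aF_a+w_1^dF'$. As $d\ge3$, $\dim M=2l$ and $p$ is a node, the $\xi_a,F_a$ are local coordinates. On the section where they vanish, $t$ divides $w_1$. So there $F\equiv0$ mod $t^d$ and $dF\equiv0$ mod $t^{d-1}$. Since $2d-2\ge d$, Lemma \ref{crit} again gives the result.
\end{proof}

This proves Theorem \ref{main}(3), and Theorem \ref{main}(2) for $n\ge6$.

\section{A second order smoothing in dimension five}\label{five}
It remains to prove Theorem \ref{main}(2) for $n=5$. Take variables $x_1,\ldots,x_5$ of bidegree $(1,0)$ and $u$ of bidegree $(3,0)$. For $i=1,2,3$ take $\xi_i$ of bidegree $(i,1)$ and $\eta_i$ of bidegree $(i,-1)$. They define the projective toric 10-fold
$$
\{\xi\ne0,\ (x,u,\eta)\ne0\}/(\C^*)^2.
$$
Choose general forms $f_i(x)$ of degrees $i=2,4,5,6$, and put $c=(f_5,\ f_4-\xi_2\eta_2,\ u)$. Using the cross and dot products on $\C^3$, define $X_s$ by
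\beq{Xs}
\xi\times\eta=s\,c,\qquad\xi\cdot c=0,\qquad\xi_1\eta_1=f_2,\qquad u^2-\xi_3\eta_3=f_6.
\eeq
Where $\xi_i\ne0$, the $i$th component of the first equation is redundant. So locally there are five equations.

On $X=X_0$ we have $\eta=e\xi$, for a variable $e$ of bidegree $(0,-2)$. Thus $X$ is the complete intersection
\beq{X0}
e\xi_1^2=f_2,\qquad\xi_1f_5+\xi_2f_4+\xi_3u=e\xi_2^3,\qquad u^2-e\xi_3^2=f_6
\eeq
in $\{\xi\ne0,\ (x,u,e)\ne0\}/(\C^*)^2$. The bidegrees of the variables and of the equations both sum to $(14,1)$, so $K_X$ is trivial.

Where $x\ne0$ the torus acts freely, and $X$ is smooth. Indeed the middle equation is smooth along its base locus $\xi_1=\xi_2=u=0$, and Bertini's theorem does the rest. If $x=0$ then \eqref{X0} forces $\xi_1=0$ and $e\xi_2\xi_3\ne0$. The torus acts freely here too. Setting $\xi_2=\xi_3=1$ leaves the single point $p$ with $u=e=1$.

Near $p$ we can solve \eqref{Xs} for $u,\eta_2,\eta_3=1+O(|x|^4)$ and $\eta_1=\xi_1-s+O(|x|^4)$. What remains is the hypersurface
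$$
\xi_1^2-s\xi_1=f_2(x)+O(|x|^4).
$$
So $p$ is a node, and $X_s$ is a smoothing of $X$ with smoothing parameter $s^2/4$.

Setting $e=1$ in \eqref{X0} defines a complete intersection $\widetilde X$ in the smooth locus of $\PP(1^5,3,1,2,3)$. It has an involution $\iota\colon\xi\mapsto-\xi$, whose fixed locus $Z=\{\xi=0\}$ is a smooth threefold. The singularities of $\widetilde X$ are nodes: two over $p$, and those on $Z$ where $u=f_4=f_5=0$. The map $X\to\widetilde X/\iota$ given by $\xi\mapsto\sqrt e\,\xi$ is an isomorphism away from $Z$. Over the points of $Z$ in the smooth locus $\widetilde X^\circ$ it is the minimal resolution of a transversal $A_1$ singularity. All these singularities are rational, so $H^j(\O_X)=H^j(\O_{\widetilde X})^\iota$. Hence $X$ is a nodal Calabi-Yau fivefold.

\begin{prop}
$X$ has no first order smoothing.
\end{prop}

\begin{proof}
A first order deformation of $X$ gives an invariant class in $H^1(\widetilde X^\circ\setminus Z,T)$, where $T$ is the tangent sheaf. For the minimal resolution of a surface $A_1$ singularity, $H^1(T)$ is spanned by the class of the simultaneous resolution of $z_1z_2=z_3^2-t^2$ \cite{BW}. Off the exceptional curve this family is trivial modulo $t^2$. After taking a product with a polydisc, the same class generates $H^1(T)$ over the functions on the polydisc. Our class is therefore zero near each point of $Z\cap\widetilde X^\circ$.

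It follows that it extends uniquely to $H^1(\widetilde X^\circ,T)$. Since $\widetilde X$ has depth at least 3 at its isolated singularities, this group is $\Ext^1(\Omega_{\widetilde X},\O_{\widetilde X})$, and the same holds locally at each node \cite{Schl}. So we have an invariant first order deformation of $\widetilde X$ which agrees with the given one near the points over $p$.

By the Euler sequence, every first order deformation of $\widetilde X$ comes from perturbing its three equations. Averaging, we can do this equivariantly. At a point over $p$ the last two equations have independent differentials, while that of the first vanishes. So the local component is, up to sign, the value there of the perturbation of the first equation. This is an $\iota$-invariant polynomial of degree 2, and so a combination of $\xi_1^2$ and the $x_ix_j$. All of these vanish over $p$.
\end{proof}

This completes the proof of Theorem \ref{main}. It decides every implication between (a), (b) and (c) in every dimension, with one exception which we have not been able to settle.

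\begin{quest}
Does every smoothable nodal Calabi-Yau fourfold have a first order smoothing?
\end{quest}

\end{document}
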